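\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}

\title{Supersaturation and random Tur\'an numbers of odd linear cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s$ be the Sidorenko gap of the $r$-uniform linear cycle $C^r_{2\ell+1}$, where $r\ge 4(2\ell+1)^3$. We prove that every $n$-vertex $r$-graph with $tn^r\ge Cn^{r-1}$ edges contains at least $n^{(r-1)(2\ell+1)-o(1)}t^{2\ell+1+s}$ copies of $C^r_{2\ell+1}$. This is best possible, and it confirms the supersaturation conjecture of Deng, Han, Nie and Spiro for these cycles. We also determine, in terms of $s$ and up to a factor $n^{o(1)}$, the size of the largest $C^r_{2\ell+1}$-free subgraph of $G^r_{n,p}$ for all $p$ above the deletion threshold. Both results come from a theorem on expansions of arbitrary hypergraphs, which carries the three-phase theorem of Nie and Spiro beyond the Sidorenko case. Finally, we show that $s(C^r_5)\ge \frac{3}{9r-13}$ and $s(C^r_7)\ge\frac{2}{10r-13}$ for all $r\ge3$.
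\end{abstract}

\section{Introduction}

Let $F$ be an $r$-uniform hypergraph, or $r$-graph. The Tur\'an number $\ex(n,F)$ is the largest number of edges in an $F$-free $r$-graph on $n$ vertices. Two problems grow out of it. The \emph{supersaturation problem} asks how many copies of $F$ are forced by a given larger number of edges. The \emph{random Tur\'an problem} asks for $\ex(G^r_{n,p},F)$, the largest number of edges in an $F$-free subgraph of the binomial random $r$-graph.

For $r$-partite $F$, both problems are tied to Sidorenko's inequality. Write $t_F(H)=\hom(F,H)/v(H)^{v(F)}$ for the homomorphism density, and $t(H)$ for the density of a single edge. We call $F$ \emph{Sidorenko} if $t_F(H)\ge t(H)^{e(F)}$ for all $H$. Many hypergraphs fail to be Sidorenko, and Conlon, Lee and Sidorenko~\cite{CLS} turned this failure into lower bounds for Tur\'an numbers. Nie and Spiro~\cite{NS1} measured it by the \emph{Sidorenko gap}
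\[
s(F)=\sup\bigl\{x:\ t_F(H)=t(H)^{e(F)+x}>0\text{ for some $r$-graph }H\bigr\},
\]
and proved a lower bound for $\ex(G^r_{n,p},F)$ in terms of $s(F)$. Deng, Han, Nie and Spiro~\cite{DHNS} constructed $r$-graphs whose number of copies of $F$ is governed by $s(F)$. They conjectured that there are never fewer copies.

\begin{conjecture}[\cite{DHNS}]\label{conj:super}
Let $r\ge3$, and let $F$ be an $r$-partite $r$-graph with $\ex(n,F)=O(n^{r-\alpha})$, where $0<\alpha<r-1$. For a suitable constant $C$, every $n$-vertex $r$-graph with $tn^r\ge Cn^{r-\alpha}$ edges contains at least $n^{v(F)-o(1)}t^{e(F)+s(F)}$ copies of $F$.
\end{conjecture}

The \emph{expansion} $F^{(r)}$ of a $k$-graph $F$ is obtained by adding $r-k$ new vertices to each edge, with no new vertex used twice. The expansion of the graph cycle of length $m$ is the \emph{linear cycle} $C^r_m$. Nie and Spiro~\cite{NS2} solved the random Tur\'an problem for expansions of Sidorenko hypergraphs when $r$ is large. There the answer has three phases as $p$ grows, and the middle one is flat. When no expansion of $F$ is Sidorenko, their lower bound shows that the middle phase cannot be flat. A matching upper bound was known for simplices~\cite{NSV,N2}, whose gap is known exactly.

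The basic open examples are the cycles $C^r_{2\ell+1}$ with $\ell\ge2$. For them, \cite{DHNS} proves supersaturation with $\frac{4\ell-1}{(r-1)(2\ell+1)-3}$ in place of the gap, and conjectures that the gap equals $\frac1{(r-1)\ell-1}$. We do not determine the gap. We show that in large uniformity it gives the exact exponent in both problems, whatever its value is.

\begin{theorem}\label{thm:cycles}
Let $\ell\ge2$ and $r\ge4(2\ell+1)^3$. Put $s=s(C^r_{2\ell+1})$ and $p_0=n^{-r+1+1/(2\ell)}$.
\begin{enumerate}[(i)]
\item There is a constant $C$ such that, for large $n$, every $n$-vertex $r$-graph with $tn^r\ge Cn^{r-1}$ edges contains at least $n^{(r-1)(2\ell+1)}t^{2\ell+1+s}(\log n)^{-C}$ copies of $C^r_{2\ell+1}$. In particular, Conjecture~\ref{conj:super} holds for $C^r_{2\ell+1}$.
\item For every $p=p(n)\ge p_0$, a.a.s.
\[
\ex(G^r_{n,p},C^r_{2\ell+1})=n^{o(1)}\max\Bigl\{n^{1+\frac1{2\ell}}\,(p/p_0)^{\frac{s}{2\ell+s}},\ pn^{r-1}\Bigr\}.
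\]
\end{enumerate}
\end{theorem}

The exponent in (i) is optimal by the construction in~\cite{DHNS}. For $n^{-r}\ll p\ll p_0$, the deletion method shows that almost all edges of $G^r_{n,p}$ can be kept, so (ii) covers the whole nontrivial range.

Theorem~\ref{thm:cycles} is one case of a general result. Let $F$ be a $k$-graph with $v$ vertices, $e\ge2$ edges and no isolated vertices, where $k\ge2$. Let $u_j$ be the least number of vertices covered by $j$ edges of $F$, and put $\mu=\frac{v-k}{e-1}$. We call $F$ \emph{strictly balanced} if $e\ge3$ and $u_j-k>\mu(j-1)$ for all $2\le j<e$. The deletion threshold of $F^{(r)}$ is $p_0=n^{-(r-k)-\mu}$. For $x\ge0$, define
\[
\Phi_x=\max\Bigl\{n^{k-\mu}\,(p/p_0)^{\frac{x}{e-1+x}},\ pn^{r-1}\Bigr\}.
\]

\begin{theorem}\label{thm:main}
For every such $F$ there is a constant $K$ with the following property. Let $r$ be sufficiently large and $s=s(F^{(r)})$. Then there are constants $C$ and $\sigma$, with $s\le\sigma\le\max\{s,K/r^2\}$, such that the following hold.
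\begin{enumerate}[(i)]
\item For large $n$, every $n$-vertex $r$-graph with $tn^r\ge Cn^{r-1}$ edges contains at least $n^{v(F^{(r)})}t^{e+\sigma}(\log n)^{-C}$ copies of $F^{(r)}$.
\item If $F$ is strictly balanced and no vertex lies in all of its edges, then for every $p\ge p_0$, a.a.s.
\[
n^{-o(1)}\Phi_s\le \ex(G^r_{n,p},F^{(r)})\le(\log n)^C\,\Phi_\sigma .
\]
\end{enumerate}
Moreover, $\sigma=s$ for all sufficiently large $r$ if
\begin{enumerate}[(a)]
\item $F$ is a graph cycle, or
\item $F$ contains the complete $k$-graph $K^k_{k+1}$, or
\item some expansion of $F$ is Sidorenko.
\end{enumerate}
If $F$ is a graph of odd girth, then $\sigma=s$ for all but $O(\log R)$ of the uniformities $r\le R$.
\end{theorem}

Theorem~\ref{thm:main} is our main result. Case (c) is the setting of~\cite{NS2}. Whenever the gap can be computed, the theorem gives an explicit answer. Call a graph \emph{triangle-connected} if any two edges are joined by a sequence of edges in which consecutive members lie in a common triangle. Wheels and maximal planar graphs on at least three vertices are triangle-connected and strictly balanced.

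\begin{corollary}\label{cor:tri}
Let $F$ be a strictly balanced triangle-connected graph, and let $r$ be sufficiently large. For every $p\ge p_0$, a.a.s.
\[
\ex(G^r_{n,p},F^{(r)})=n^{o(1)}\max\Bigl\{p^{\frac{v-2}{(r-2)(e-1)+v-2}}\,n^2,\ pn^{r-1}\Bigr\}.
\]
\end{corollary}

For odd cycles, Theorem~\ref{thm:cycles} leaves only the value of the gap. The lower bound $\frac1{(r-1)\ell-1}$ in~\cite{DHNS} assumes an unproved statement about hypergraphs of large girth. For $\ell=2,3$ we give unconditional bounds that are within a factor of two of it.

\begin{theorem}\label{thm:polygons}
For every $r\ge3$,
\[
s(C^r_5)\ge\frac3{9r-13}\qquad\text{and}\qquad s(C^r_7)\ge\frac2{10r-13}.
\]
\end{theorem}

\subsection{Notation}

We identify a hypergraph with its edge set. For a vertex set $S$, we write $d_H(S)$ for the number of edges of $H$ that contain $S$. An \emph{ordered edge} is an edge together with an ordering of its vertices. The vertices of $F^{(r)}$ that belong to $F$ are its \emph{core}, and $s_r=s(F^{(r)})$. For $r\ge v$ the hypergraph $F^{(r)}$ is $r$-partite, so
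\begin{equation}\label{eq:gap}
t_{F^{(r)}}(H)\ge t(H)^{e+s_r}\qquad\text{for every $r$-graph }H.
\end{equation}
The \emph{shadow} of $H$ is the graph of pairs that lie in an edge. We write $\mathrm{Ent}$ for Shannon entropy. The notation $a\lesssim b$ means $a\le(\log n)^{O(1)}b$. Implicit constants may depend on $F$ and $r$, except in statements where $r$ itself tends to infinity. The abbreviation a.a.s.\ means with probability tending to one as $n\to\infty$.

\subsection{Related work}

Morris and Saxton~\cite{MSx} introduced the use of balanced supersaturation and containers for the random Tur\'an problem of even cycles. Even linear cycles were treated by Mubayi and Yepremyan~\cite{MY} and by Nie~\cite{N1}. Balogh, Garcia and Methuku~\cite{BGM} used balanced supersaturation to count hypergraphs without a linear cycle of given length. The passage to smaller uniformity in Section~\ref{sec:spread} is a variant of the codegree dichotomy of~\cite{N1,N2,NS2}. Our new ingredient is Lemma~\ref{lem:raise}, which passes in the opposite direction.

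Mubayi and Solymosi~\cite{MSo} counted pentagons in linear triple systems. Zhang, Guo, Liu, Hu, Ma and Hong~\cite{Z} obtained linear triple systems with few pentagons by placing Ruzsa--Szemer\'edi systems on the lines of a generalized hexagon. Theorem~\ref{thm:polygons} uses their construction, and its case $r=3$, $\ell=2$ follows from their count. We extend it to all uniformities and to generalized octagons.

\section{Proof}

Inequality~\eqref{eq:gap} provides many homomorphisms. If no $k$-set of the host has unusually large degree, then most of them are injective on the core, and they are well spread. If instead most edges contain a $k$-set of large degree, we remove these sets from the edges. This lowers the uniformity and raises the density. The danger is that the gap may be larger in the lower uniformity. We first show that the increase is too small to offset the gain in density.

\subsection{The gap as a function of the uniformity}

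The first lemma collects standard facts; compare~\cite{NS1}.

\begin{lemma}\label{lem:basic}
If $F^{(r)}$ is $r$-partite, then $0\le s_{r+1}\le s_r$. If $r\ge v$, then $s_r\le\frac{v-k}{r-k}$.
\end{lemma}

\begin{proof}
Binomial random hypergraphs of constant density show that the gap is nonnegative. Given an $(r+1)$-graph $H$, let $W(x_1,\dots,x_r)$ be the proportion of vertices $y$ with $\{x_1,\dots,x_r,y\}\in H$. Form a large random $r$-graph by giving its vertices independent uniform labels in $V(H)$, and including each $r$-set independently with the probability given by $W$. Its edge density and its $F^{(r)}$-density converge in probability to $t(H)$ and $t_{F^{(r+1)}}(H)$. Hence $s_{r+1}\le s_r$.

For the last claim, let $(X_1,\dots,X_r)$ be a uniformly random ordered edge of an $n$-vertex $r$-graph $H$. Put $D_j=j\log n-\mathrm{Ent}(X_1,\dots,X_j)$. Then $D_j\ge0$ and $D_r=\log(1/t(H))$. By symmetry and submodularity, $D_j$ is convex in $j$. Map the core of $F^{(r)}$ to $X_1,\dots,X_v$. Complete the edges independently, each according to the distribution of a random ordered edge given its first $k$ vertices. The entropy of this random homomorphism is at most $\log\hom(F^{(r)},H)$, so
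\[
\log\frac1{t_{F^{(r)}}(H)}\le D_v+e(D_r-D_k)\le D_k+\frac{v-k}{r-k}D_r+e(D_r-D_k)\le\Bigl(e+\frac{v-k}{r-k}\Bigr)D_r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:raise}
Let $r>q\ge v$, and suppose that $\pi=v(r-q)/r\le1$. Then
\[
s_r\ge(1-\pi)s_q-\frac{\pi ek}{q}.
\]
If $F$ is a graph cycle, then $s_r\ge(1-\pi)s_q$.
\end{lemma}

\begin{proof}
We may assume $s_q>0$. Fix $0<x<s_q$ and an $n$-vertex $q$-graph $H$ with $0<t_{F^{(q)}}(H)\le t(H)^{e+x}$.

\emph{Step 1: making the example regular.} We use the method of types, as in~\cite{Sz}. Let $(X_1,\dots,X_q)$ be a uniformly random ordered edge of $H$, and put
\[
h_j=\mathrm{Ent}(X_1,\dots,X_j),\qquad\theta_j=jh_1-h_j,\qquad\theta=\theta_q.
\]
The sequence $\theta_j$ is convex and $\theta_0=\theta_1=0$, so $\theta_j\le j\theta/q$. The variables $X_1$ and $X_2$ are identically distributed and never equal. They are therefore dependent, and $\theta\ge\theta_2>0$.

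Let $N$ be a large multiple of $q!\,e(H)$. Define a $q$-graph $J$ as follows. A set of $q$ sequences in $V(H)^N$ is an edge if, when they are written as the rows of an array, every ordered edge of $H$ occurs equally often as a column. This condition does not depend on the order of the rows. The vertices of $J$ are the sequences that lie in an edge.

Permuting the $N$ positions gives automorphisms of $J$. For each $j\le q$, the ordered $j$-tuples of distinct vertices that lie in a common edge form one orbit, of size $\exp(Nh_j+o(N))$. Hence
\begin{equation}\label{eq:tJ}
t(J)=\exp(-N\theta+o(N)).
\end{equation}
Let $P(z_1,\dots,z_j)$ be the probability that $q-j$ independent uniform vertices complete $z_1,\dots,z_j$ to an edge of $J$. By transitivity,
\begin{equation}\label{eq:P}
P(z_1,\dots,z_j)\le t(J)\exp(N\theta_j+o(N)),\qquad\text{and}\qquad P=t(J)\ \text{ when }j\le1.
\end{equation}
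A homomorphism to $J$ is determined by $N$ homomorphisms to $H$. Put $a=\log n-h_1\ge0$, so that $\log t(H)=-\theta-qa$. Since $v(F^{(q)})\le eq$,
\begin{equation}\label{eq:FJ}
\frac1N\log t_{F^{(q)}}(J)\le-(e+x)(\theta+qa)+v(F^{(q)})\,a+o(1)\le-(e+x)\theta+o(1).
\end{equation}

\emph{Step 2: raising the uniformity.} Let $\mathcal I=\binom{[r]}{q}$ and $L=|\mathcal I|$. Define an $r$-graph $H^*$ on $[r]\times V(J)^{\mathcal I}$. Its edges are the sets $\{(1,z_1),\dots,(r,z_r)\}$ such that $\{z_i(I):i\in I\}$ is an edge of $J$ for every $I\in\mathcal I$. By~\eqref{eq:tJ},
\[
t(H^*)=\frac{r!}{r^r}\,t(J)^L=\exp(-NL\theta+o(N)).
\]

Take a uniformly random map $V(F^{(r)})\to V(H^*)$. Condition on the first coordinates of the images, which we call colours. The map can be a homomorphism only if every edge receives all $r$ colours. In that case it is one with probability $\prod_{I}\tau_I$. Here $\tau_I$ is the probability that a random map to $V(J)$ sends, for every edge of $F^{(r)}$, the $q$ vertices with colours in $I$ to an edge of $J$.

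Call $I$ \emph{good} if it contains the colours of all core vertices. The proportion of sets that are not good is at most $v(r-q)/r=\pi$. If $I$ is good, then $\tau_I=t_{F^{(q)}}(J)$. For any $I$, integrating out the vertices outside the core shows that $\tau_I$ is the expectation of a product of $e$ values of $P$, each with at most $k$ arguments. By~\eqref{eq:P},
\[
\tau_I\le t(J)^e\exp\bigl(Nek\theta/q+o(N)\bigr).
\]
Together with~\eqref{eq:FJ}, this gives
\[
t_{F^{(r)}}(H^*)\le\exp\Bigl(-NL\theta\Bigl(e+(1-\pi)x-\frac{\pi ek}{q}\Bigr)+o(N)\Bigr).
\]
Letting $N\to\infty$ and then $x\to s_q$ proves the first claim.

Now suppose that $F$ is a cycle and $I$ is not good. The core vertices with colours in $I$ induce a forest in $F$. An edge of $F$ outside this forest contributes exactly $t(J)$, by~\eqref{eq:P}. So does each edge of the forest, as we see by integrating out one leaf at a time. Thus $\tau_I=t(J)^e$, and the term $\pi ek/q$ disappears.
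\end{proof}

We now fix the constants of Theorem~\ref{thm:main}. If $F$ is strictly balanced, let
\[
\gamma=\min_{2\le j<e}\bigl(u_j-k-\mu(j-1)\bigr)>0,
\]
and otherwise let $\gamma=1$. Put $M=\max\{e+2,\lceil e/\gamma\rceil\}$ and $K=4Mvek^2$. From now until the end of Section~\ref{sec:main}, we assume $r\ge2Mvk$ and define
\begin{equation}\label{eq:sigma}
\sigma=\max_{0\le i\le M}\Bigl(1-\frac iM\Bigr)s_{r-ik}.
\end{equation}
We have $r-(M+1)k\ge r/2\ge Mvk$. Lemma~\ref{lem:basic} therefore gives
\begin{equation}\label{eq:small}
s_r\le\sigma\le1/M.
\end{equation}

\begin{proposition}\label{prop:sigma}
We have $\sigma\le\max\{s_r,K/r^2\}$. If $F$ is a graph cycle, then $\sigma=s_r$. In cases (b) and (c) of Theorem~\ref{thm:main}, $\sigma=s_r$ for all sufficiently large $r$. If $F$ is a graph of odd girth, then $\sigma=s_r$ for all but $O(\log R)$ values $r\le R$.
\end{proposition}

\begin{proof}
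Let $1\le i\le M$ and apply Lemma~\ref{lem:raise} with $q=r-ik\ge r/2$. Then $\pi=vik/r\le i/(2M)$. For a cycle we get $s_r\ge(1-i/M)s_q$ immediately. In general,
\[
\frac{\pi ek}{q}\le\frac{2vek^2i}{r^2}=\frac i{2M}\cdot\frac K{r^2}.
\]
So either $s_q<K/r^2$ or $s_r\ge(1-i/M)s_q$. This proves the first two claims.

In case (b), Nie and Spiro~\cite{NS1} proved that $s_r\ge1/(r-k)$, which exceeds $K/r^2$ for large $r$. In case (c), Lemma~\ref{lem:basic} shows that all terms in~\eqref{eq:sigma} vanish for large $r$.

Finally, let $F$ be a graph of odd girth $g$, with $c>0$ cycles of length $g$ and chromatic polynomial $\chi_F$. Whitney's broken circuit theorem gives
\[
\chi_F(r)\,r^{-v}=(1-1/r)^e-c\,r^{1-g}+O(r^{-g})\qquad\text{as }r\to\infty.
\]
If $H$ is a single edge on $r$ vertices, then $t_{F^{(r)}}(H)/t(H)^e=\chi_F(r)r^{-v}(1-1/r)^{-e}$ and $\log(1/t(H))\le r$. Hence $s_r=\Omega(r^{-g})$. If $\sigma>s_r$, then $s_r<(1-1/M)s_{r-Mk}$ by monotonicity. The sequence $s_r$ is bounded and non-increasing, so this happens for only $O(\log R)$ values $r\le R$ in each residue class modulo $Mk$.
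\end{proof}

\subsection{A well-spread random copy}\label{sec:spread}

\begin{proposition}\label{prop:spread}
There is a constant $C_0\ge1$ such that the following holds for large $n$. Let $G$ be an $n$-vertex $r$-graph with $tn^r\ge C_0n^{r-1}$ edges, and put $d=tn^{r-k}$. Then there is a random copy $\mathbf F$ of $F^{(r)}$ in $G$ such that, for every $1\le j\le e$ and every set $E$ of $j$ edges of $G$,
\[
\Pr[E\subseteq\mathbf F]\lesssim n^{(e-j)/M-u_j}\,d^{-j}\,t^{-\sigma}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: large codegrees.} Put $b=2r\,v(F^{(r)})$ and $C_0=2b$. While some $(r-1)$-set lies in at least one and at most $b$ edges, delete those edges. At most $bn^{r-1}$ edges are lost, so the resulting $r$-graph $H_0$ has at least $e(G)/2$ edges.

Let $S$ be a $k$-set and $x\notin S$. In any edge of $H_0$ that contains $S\cup\{x\}$, we can replace $x$ by another vertex in at least $b$ ways to obtain an edge containing $S$. Each edge arises in this way at most $r$ times. Hence $b\,d_{H_0}(S\cup\{x\})\le r\,d_{H_0}(S)$. It follows that
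\begin{equation}\label{eq:avoid}
\text{any $v(F^{(r)})$ vertices outside $S$ meet at most half of the edges of $H_0$ containing $S$.}
\end{equation}

\emph{Step 2: removing heavy sets.} We define $(r-ik)$-graphs $H_i$ on $V(G)$. Given $H_i$, call a $k$-set $S$ \emph{heavy} if $d_{H_i}(S)>n^{1/M-k}e(H_i)$. There are $O(n^{k-1/M})$ heavy sets. If at least half of the edges of $H_i$ contain no heavy set, we stop and let $H$ consist of those edges.

Otherwise, remove one heavy set from each edge that contains one. Each resulting set comes from $O(n^{k-1/M})$ edges. By dyadic pigeonholing, there are a number $w_i=O(n^{k-1/M})$ and a family $H_{i+1}$ of resulting sets, each coming from at least $w_i$ edges, such that
\[
e(H_i)\lesssim w_i\,e(H_{i+1})\le e(H_i).
\]
Each edge of $H_i$ produces at most one member of $H_{i+1}$, and contains that member. Therefore $w_i\,d_{H_{i+1}}(S)\le d_{H_i}(S)$ for every $k$-set $S$.

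The densities $t_i=e(H_i)/n^{r-ik}$ satisfy $t_{i+1}\gtrsim n^{1/M}t_i$. Since $t\ge1/n$ and $t_i\le1$, the process stops at some $i\le M$. Put $q=r-ik$, $w=w_0\cdots w_{i-1}$ and $\omega(S)=w\,d_H(S)$. We have
\begin{equation}\label{eq:omega}
\omega(S)\le d_{H_0}(S),\qquad\omega(S)\le n^{1/M}d,\qquad\frac{w\,e(H)}{n^k}\gtrsim d,\qquad t(H)\gtrsim tn^{i/M}\ge t^{1-i/M}.
\end{equation}
The second inequality holds because the edges of $H$ contain no heavy set and $w\,e(H_i)\le e(G)=n^kd$.

\emph{Step 3: counting cores.} Give a map $\phi:V(F)\to V(G)$ the weight $\prod_{f\in F}\omega(\phi(f))$, where $\omega$ vanishes on sets of size less than $k$. Let $Z$ be the total weight of all maps. By~\eqref{eq:gap} in uniformity $q$, followed by~\eqref{eq:omega} and~\eqref{eq:sigma},
\[
Z=\frac{w^e\hom(F^{(q)},H)}{((q-k)!)^e}\gtrsim n^v\Bigl(\frac{w\,e(H)}{n^k}\Bigr)^{e}t(H)^{s_q}\gtrsim n^vd^e\,t^{(1-i/M)s_q}\ge n^vd^e\,t^\sigma.
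\]
The maps that are not injective have total weight $O(n^{v-1+e/M}d^e)$. By~\eqref{eq:small} we have $t^\sigma\ge n^{-1/M}$, and $(e+1)/M<1$. So the injective maps have total weight at least $Z/2$ for large $n$.

\emph{Step 4: the random copy.} Choose an injective $\phi$ with probability proportional to its weight. Then go through the edges $f$ of $F$ in a fixed order. For each $f$, choose uniformly an edge of $H_0$ that contains $\phi(f)$ and contains no other vertex used so far, where all of $\phi(V(F))$ counts as used. By~\eqref{eq:avoid} and~\eqref{eq:omega}, there are always at least $\omega(\phi(f))/2$ choices. The chosen edges form a copy $\mathbf F$ of $F^{(r)}$.

Fix a set $E$ of $j$ edges. If $E\subseteq\mathbf F$, then the members of $E$ were chosen for some $j$ edges of $F$. There are $O(1)$ ways to specify these edges of $F$, their correspondence with $E$, and the values of $\phi$ on the vertices they cover. They cover at least $u_j$ vertices, so each specification extends to at most $n^{v-u_j}$ maps $\phi$. Given $\phi$, a prescribed edge is chosen for $f$ with conditional probability at most $2/\omega(\phi(f))$. This cancels the corresponding factor in the weight of $\phi$. Each of the other $e-j$ factors is at most $n^{1/M}d$. Hence
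\[
\Pr[E\subseteq\mathbf F]=O\Bigl(\frac{n^{v-u_j}(n^{1/M}d)^{e-j}}{Z}\Bigr)\lesssim n^{(e-j)/M-u_j}\,d^{-j}\,t^{-\sigma}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:cycles} and~\ref{thm:main}}\label{sec:main}

We use the container lemma of Campos and Samotij. It requires no bound on the degrees of single vertices.

\begin{theorem}[{\cite[Theorem A]{CS}}]\label{thm:containers}
Let $\mathcal H$ be an $e$-uniform hypergraph on a finite set $V$, and let $0<\tau\le1/(8e^2)$. There is a family of subsets of $V$, called containers, indexed by distinct subsets of $V$ of size at most $8e^2\tau|V|$, with the following properties. Every independent set of $\mathcal H$ lies in a container. For every container $V'$, there is a family $\mathcal G$ of subsets of $V'$, each of size at least two, such that every edge of $\mathcal H[V']$ contains a member of $\mathcal G$ and
\[
\sum_{E\in\mathcal G}\tau^{|E|}\le\tau|V|.
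\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $\sigma$ from~\eqref{eq:sigma}. All claims about its value are contained in~\eqref{eq:small} and Proposition~\ref{prop:sigma}.

\emph{Part (i).} Apply Proposition~\ref{prop:spread} with $j=e$, for which $u_e=v$. Each copy of $F^{(r)}$ is chosen with probability $\lesssim n^{-v}d^{-e}t^{-\sigma}$. The number of copies is therefore $\gtrsim n^vd^et^\sigma=n^{v(F^{(r)})}t^{e+\sigma}$.

\emph{Part (ii), upper bound.} Since $F$ is strictly balanced, $\mu<u_2-k\le k$. Define
\[
T(t)=n^{k-\mu}\,t^{-\sigma/(e-1)}.
\]
We claim that the random copy from Proposition~\ref{prop:spread} satisfies
\begin{equation}\label{eq:balanced}
\Pr[E\subseteq\mathbf F]\lesssim\frac{T(t)^{j-1}}{e(G)^j}\qquad\text{whenever }|E|=j\ge2.
\end{equation}
For $j>e$ the probability is zero. Since $e(G)=n^kd$, the right side equals
\[
n^{-k-\mu(j-1)}\,d^{-j}\,t^{-\sigma(j-1)/(e-1)}.
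\]
For $j=e$ this is exactly the bound in the proposition. For $2\le j<e$, we have $t^{-\sigma}\le n^{1/M}$ and
\[
\frac{e-j+1}{M}-u_j\le\gamma-u_j\le-k-\mu(j-1).
\]
As $t\le1$, this proves~\eqref{eq:balanced}.

Now put
\[
t_*=\max\Bigl\{(p/p_0)^{-\frac{e-1}{e-1+\sigma}},\ \frac{2C_0}{n}\Bigr\},\qquad T_*=(\log n)^A\,T(t_*/2),
\]
where $A$ is a large constant. Then $pt_*n^r=O(\Phi_\sigma)$ and $T_*\lesssim\Phi_\sigma$. Also $1\le T_*\le n^{k+1}$ for large $n$.

Let $V$ be any set of at least $t_*n^r$ edges of $K^r_n$. Apply Theorem~\ref{thm:containers} to the hypergraph on $V$ whose edges are the copies of $F^{(r)}$, with $\tau=T_*/|V|$. This is allowed because $|V|\ge n^{r-1}$ and $r\ge k+3$, so $\tau=o(1)$.

Suppose that some container $V'$ has $|V'|\ge|V|/2$. Regard $V'$ as an $r$-graph, of density at least $t_*/2\ge C_0/n$, and take its random copy $\mathbf F$. If $A$ is large enough, \eqref{eq:balanced} gives $\Pr[E\subseteq\mathbf F]\le\tau^{|E|-1}/(2|V|)$ for all $|E|\ge2$. Every copy contains a member of the family $\mathcal G$ belonging to $V'$, so
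\[
1\le\sum_{E\in\mathcal G}\Pr[E\subseteq\mathbf F]\le\frac1{2\tau|V|}\sum_{E\in\mathcal G}\tau^{|E|}\le\frac12.
\]
This contradiction shows that every container has fewer than $|V|/2$ edges. There are at most $\exp(O(T_*\log n))$ containers.

Start with $V=K^r_n$, and repeat this step inside every container that still has at least $t_*n^r$ edges. After $O(\log n)$ rounds we have $\exp(O(T_*\log^2n))$ hypergraphs, each with fewer than $t_*n^r$ edges. Every $F^{(r)}$-free $r$-graph on $[n]$ lies in one of them. Let $y=6pt_*n^r+T_*\log^3n$. By Chernoff's inequality, any one of these hypergraphs shares at least $y$ edges with $G^r_{n,p}$ with probability at most $2^{-y}$. A union bound shows that a.a.s.\ $\ex(G^r_{n,p},F^{(r)})\le y\lesssim\Phi_\sigma$.

\emph{Part (ii), lower bound.} This is due to Nie and Spiro~\cite{NS1}; we recall the argument. Let $X=\ex(G^r_{n,p},F^{(r)})$. The edges through a fixed vertex form an $F^{(r)}$-free subgraph, so $\E X=\Omega(pn^{r-1})$.

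Fix $x$ with $x=0$ or $0<x<s$. For every $t\in(0,1)$ there are $t'=\Theta(t)$ with $t'\le t$ and a random $r$-graph $R$ on $[n]$ with the following properties. Each $r$-set is an edge with probability $t'$, and the expected number of copies of $F^{(r)}$ is at most $n^{v(F^{(r)})}(t')^{e+x}$. For $x=0$, take $R=G^r_{n,t}$. For $x>0$, fix $H$ with $0<t_{F^{(r)}}(H)\le t(H)^{e+x}$, and pull back a suitable tensor power of $H$ along a uniformly random map from $[n]$ to its vertex set. This works because homomorphism densities are multiplicative under tensor products.

Take $t=c\,(p/p_0)^{-(e-1)/(e-1+x)}$ with $c$ a small constant, and take $R$ independent of $G^r_{n,p}$. The expected number of copies of $F^{(r)}$ in $R\cap G^r_{n,p}$ is at most
\[
p^en^{v(F^{(r)})}(t')^{e+x}=pt'n^r\,(p/p_0)^{e-1}(t')^{e-1+x}\le c\,pt'n^r.
\]
Deleting one edge from each copy gives $\E X=\Omega(ptn^r)$. Altogether $\E X=\Omega(\Phi_x)$, which tends to infinity.

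Removing one edge of $G^r_{n,p}$ lowers $X$ by at most one, and does so for at most $X$ edges. The Efron--Stein inequality gives $\mathrm{Var}\,X\le\E X$, so a.a.s.\ $X=\Omega(\Phi_x)$. If $s=0$ we are done, and otherwise we let $x\to s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $F$ be the cycle of length $e=v=2\ell+1$. Then $k=2$, $\mu=1-\frac1{e-1}$, and $u_j=j+1$ for $j<e$. So $F$ is strictly balanced, $\gamma=\frac1{e-1}$ and $M=e(e-1)$. The only condition on $r$ used above is $r\ge2Mvk=4e^2(e-1)$, which holds by assumption. Proposition~\ref{prop:sigma} gives $\sigma=s$, and both parts follow. Since $\ex(n,C^r_{2\ell+1})\ge\binom{n-1}{r-1}$, only $\alpha\le1$ can occur in Conjecture~\ref{conj:super}, and part (i) covers this range.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:tri}}

We use the following form of the Ruzsa--Szemer\'edi construction.

\begin{theorem}[Erd\H{o}s, Frankl and R\"odl~\cite{EFR}]\label{thm:EFR}
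For every $r\ge3$ there are $r$-graphs $J_m$ with $m$ vertices and $m^{2-o(1)}$ edges in which any two edges share at most one vertex, and every triangle of the shadow lies in a single edge.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:tri}]
A homomorphism $F^{(r)}\to J_m$ sends the three edges corresponding to a triangle of $F$ to the same edge of $J_m$. Since $F$ is triangle-connected, it sends all edges to the same edge. Thus $\hom(F^{(r)},J_m)=O(m^2)$, while $t(J_m)=m^{2-r-o(1)}$. Letting $m\to\infty$, we get
\[
s_r\ge\frac{v(F^{(r)})-2}{r-2}-e=\frac{v-2}{r-2}.
\]
Equality holds by Lemma~\ref{lem:basic}. The graph $F$ contains a triangle, so no vertex lies in all of its edges, and case (b) of Theorem~\ref{thm:main} applies. Substituting $s=\frac{v-2}{r-2}$ into $\Phi_s$ gives the stated formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:polygons}}

Let $(\ell,a)$ be $(2,3)$ or $(3,2)$, and put $\nu=\ell(a+1)+1$. For infinitely many $m$ there is a generalized $(2\ell+2)$-gon of order $(m,m^a)$; see~\cite{VM}. These are the dual twisted triality hexagons and the Ree--Tits octagons. Such a geometry has $n=\Theta(m^\nu)$ points. Each line has $m+1$ points, each point is on $m^a+1$ lines, and the incidence graph has girth $4\ell+4$.

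\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
Place a copy of $J_{m+1}$ from Theorem~\ref{thm:EFR} on every line, and let $H$ be the union of these copies. Any two edges of $H$ share at most one vertex. With $D=m^{a+1}$, we have $e(H)=nD\,m^{-o(1)}$, so
\[
t(H)=m^{-\Delta-o(1)},\qquad\text{where }\Delta=(r-1)\nu-a-1.
\]

Let $W_j$ be the largest number of closed walks of length $j$ in the shadow of $H$ that start at a given point. We claim that
\begin{equation}\label{eq:walks}
W_j=O(D^{\lfloor j/2\rfloor})\qquad\text{for }0\le j\le2\ell+1.
\end{equation}
First count the closed walks of length $i\ge2$ from a given point whose steps all lie on one line. On a fixed line there are $O(m)$ of them for $i=2,3$, since triangles lie in single edges. For $i\ge4$ there are at most $m^{i-1}$. There are $m^a+1$ choices for the line, and $a\ge2$ gives $a+i-1\le(a+1)\lfloor i/2\rfloor$ for $i\ge4$. So the total is $O(D^{\lfloor i/2\rfloor})$ in every case.

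We prove~\eqref{eq:walks} by induction, starting from $W_0=1$ and $W_1=0$. Each step of a closed walk of length $j\le2\ell+1$ lies on a unique line. The corresponding walk in the incidence graph has length at most $4\ell+2$, so it traces out a tree. Let $\Lambda$ be the line of the first step. Any maximal run of steps not on $\Lambda$ must then end at the point where it began. Hence the steps on $\Lambda$ form a closed walk of some length $i\ge2$. The whole walk is obtained from it by inserting $i$ closed walks, possibly empty, of total length $j-i$. Summing over the $O(1)$ choices of lengths proves~\eqref{eq:walks}.

A homomorphism from $C^r_{2\ell+1}$ to $H$ is determined, up to $O(1)$ choices, by the closed walk on its core. Therefore $\hom(C^r_{2\ell+1},H)=O(nD^\ell)$, and
\[
-\log_m t_{C^r_{2\ell+1}}(H)\ge(r-1)(2\ell+1)\nu-\nu-\ell(a+1)-o(1)=(2\ell+1)\Delta+a-o(1).
\]
Letting $m\to\infty$ gives $s(C^r_{2\ell+1})\ge a/\Delta$. For $(\ell,a)=(2,3)$ we have $\Delta=9r-13$, and for $(\ell,a)=(3,2)$ we have $\Delta=10r-13$.
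\end{proof}

\section{Conclusion}

\begin{itemize}
\item The value of $s(C^r_{2\ell+1})$ remains unknown for $\ell\ge2$. By Theorem~\ref{thm:cycles}, in large uniformity it is equivalent to determine the gap, the supersaturation exponent, or the slope of the middle phase of the random Tur\'an number. For example, for $C^r_5$ and $r\ge500$ the slope is at least $\frac3{36r-49}$, and the conjecture of~\cite{DHNS} predicts $\frac1{8r-11}$. Other generalized polygons will not close this gap, since a thick generalized hexagon or octagon of order $(m,m^a)$ has $a\le3$ or $a\le2$ respectively~\cite{VM}.

\item We have not tried to optimize the bound $r\ge4(2\ell+1)^3$, but our argument does not reach small uniformities. It would be interesting to know whether Theorem~\ref{thm:cycles} holds for all $r\ge4$, and whether part (i) holds for $r=3$.

\item For a general $F$, Theorem~\ref{thm:main} leaves an uncertainty of at most $K/r^2$ in the exponent. By~\eqref{eq:sigma}, a positive answer to the following question would remove it for every $F$ and all large $r$.

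\begin{question}
Suppose that no expansion of $F$ is Sidorenko. Does $s(F^{(r+1)})/s(F^{(r)})$ tend to $1$ as $r\to\infty$?
\end{question}
\end{itemize}

\end{document}
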